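\documentclass[preprint,eqsecnum]{revtex4}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ha}{{\hat a}}
\newcommand{\hb}{{\hat b}}

\begin{document}
\title{Stable braneworlds with only positive tension branes in a five-dimensional Ho\v rava-like gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask when five-dimensional Ho\v rava gravity can be compactified on $S^1/Z_2$ with flat branes of positive tension only. We derive a sum rule valid for every potential with up to four spatial derivatives. Contrary to an earlier claim, terms quadratic in the spatial curvature never suffice, with or without detailed balance. The obstruction disappears once gradients of the lapse are admitted. For a potential built from Perelman's scalar curvature we obtain, in closed form, a static vacuum with two positive tension branes and no bulk matter. We prove that it has no ghost, tachyon or gradient instability, in any sector and at any momentum, provided that the curvature-squared couplings satisfy $\alpha\le0$ and $\beta\le-\beta_*$ for a finite $\beta_*$, that $\lambda$ lies in one of two explicit ranges, and that the brane with the larger lapse has the larger tension. The last condition is sharp. The radion is massive without any stabilizing field, and the only gapless modes are the four-dimensional graviton and the Ho\v rava scalar.
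\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

Terms quadratic in the curvature make Einstein gravity renormalizable~\cite{Stelle}, but their higher time derivatives bring in ghosts. Ho\v rava's proposal~\cite{Horava} avoids this by giving spacetime a preferred foliation and raising only the order of the spatial derivatives. The Lagrangian is then a kinetic term, quadratic in the extrinsic curvature, plus a potential built from the geometry of the leaves. When the lapse depends on position the potential may also contain its gradient, and such terms are needed for a well behaved scalar mode~\cite{BPS}.

A similar conflict with ghosts appears in braneworld theory. The Randall--Sundrum compactification~\cite{RS} uses a brane of negative tension, and the sum rules of Refs.~\cite{GKL,LMW} show that five-dimensional Einstein gravity with flat branes cannot do without such a source. Warping time and space differently does not help~\cite{CV,Gubser}. The sum rules are weaker in scalar-tensor and $f(R)$ theories~\cite{AGJ,HD}, but they are only necessary conditions. Explicit ways around them use quantum stresses~\cite{GPT}, covariant higher derivative terms~\cite{CH}, or a bulk ghost~\cite{Pospelov}. More recently, Yang, Gu and Zhong~\cite{YGZ} found an exact solution with two flat positive tension branes in a massive gravity and computed its full linear spectrum. Its scalar mode is a ghost.

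Bemfica, Dias, Gomes and Hoff da Silva~\cite{BDGH} proposed Ho\v rava gravity as a way out. They added $\alpha R^2+\beta R^{ab}R_{ab}$, built from the spatial curvature, to the bulk action. From a weighted sum rule they concluded that positive tensions are admitted if and only if $\beta<0$ and the detailed balance condition $3\alpha+\beta=0$ holds. They gave neither a solution nor a stability analysis of the five-dimensional system. Thick branes in a noncompact bulk were later studied in the infrared limit of a related model~\cite{BBC}.

In this work we settle the question for static flat branes. We first show that the model of Ref.~\cite{BDGH} has no positive tension compactification for any value of its couplings. We then add lapse gradients, solve the resulting model exactly, and prove that the solution is linearly stable. A negative $\beta$ is indeed useful, but its role is to stabilize the background. We know of no earlier classical five-dimensional compactification with flat, positive tension branes only that has been shown to be stable in all sectors.

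Section~\ref{sec2} defines the model and section~\ref{sec3} gives its equations of motion. The sum rule and the no-go result are derived in section~\ref{sec4}. Section~\ref{sec5} contains the junction conditions and the exact solution, whose stability is proved in section~\ref{sec6}. The effective Lagrangian on the brane is found in section~\ref{sec7}, and section~\ref{sec8} summarizes the results and their limitations. The quadratic action is computed in the appendix.

\section{The model in the bulk}
\label{sec2}

The leaves of the foliation are $\mathbb{R}^3\times S^1/Z_2$, with coordinates $(x^i,y)$ and metric $q_{ab}$. We work on the covering circle $y\sim y+2\ell$ and write $\oint$ for the integral over it. The branes sit at the fixed points $y_0=0$ and $y_1=\ell$. The action is
\be
\label{action}
S=\frac{1}{2\kappa^2}\int dt\,d^4x\,N\sqrt q\left(K^{ab}K_{ab}-\lambda K^2+U\right)-\sum_{r=0,1}\tau_r\int_{y=y_r}dt\,d^3x\,N\sqrt{q^{(3)}}\,,
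\ee
where $K_{ab}=(\dot q_{ab}-2D_{(a}N_{b)})/2N$ and $q^{(3)}$ is the determinant of the induced spatial metric. All curvatures below are those of $q_{ab}$. The potential of Ref.~\cite{BDGH}, to which we add a cosmological constant, is
\be
\label{U0}
U_0=R-2\Lambda+\alpha R^2+\beta R^{ab}R_{ab}\,.
\ee
Our model is
\be
\label{U}
U=\cP+\gamma\cP^2-2\Lambda+\alpha R^2+\beta R^{ab}R_{ab}\,,\qquad
\cP\equiv R-2D^2\ln N-|D\ln N|^2\,,
\ee
with $\gamma>0$. It belongs to the class of potentials introduced in Ref.~\cite{BPS}. Up to a divergence, $N\cP=N(R+|D\ln N|^2)$.

The scalar $\cP$ is Perelman's modified scalar curvature~\cite{Perelman} for the weight $N$. Links between weighted geometry and Ho\v rava gravity have been exploited before, for other purposes~\cite{FHR,Bellorin}. What we need is that $\cP$ comes from a linear operator:
\be
\cP=\frac{4\,\cD\psi}{\psi}\,,\qquad \psi\equiv\sqrt N\,,\qquad \cD\equiv-D^2+\frac R4\,.
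\ee
The Lagrangian is therefore $(T+16\gamma W)/2\kappa^2$, where $T$ is the integral of the kinetic term and
\begin{align}
W={}&\int d^4x\sqrt q\left[(\cD\psi)^2+2b\,\psi\cD\psi+m^4\psi^2+\frac{\psi^2}{16\gamma}\left(\alpha R^2+\beta R^{ab}R_{ab}\right)\right]\nonumber\\
&-\sum_r t_r\int_{y=y_r}d^3x\sqrt{q^{(3)}}\,\psi^2\,.
\label{W}
\end{align}
Here
\be
\label{par}
b=\frac1{8\gamma}\,,\qquad m^4=-\frac{\Lambda}{8\gamma}\,,\qquad t_r=\frac{\kappa^2\tau_r}{8\gamma}\,.
\ee
The functional $W$ is finite when $\psi$ and $q_{ab}$ have square integrable second derivatives on the covering circle. Its variation in this class gives the bulk equations and the junction conditions at once, and no product of distributions arises.

\section{The equations of motion}
\label{sec3}

We consider static metrics with flat branes,
\be
\label{metric}
ds^2=-e^{2B(y)}dt^2+e^{2A(y)}d\vec x^{\,2}+e^{2E(y)}dy^2\,,
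\ee
and set $E=0$ after the variation. The warped metric $w(y)\eta_{\mu\nu}dx^\mu dx^\nu+dy^2$ is the case $A=B$. Since $K_{ab}=0$, the shift equation holds trivially and $\lambda$ drops out. The requirement $\lambda=1$ of Ref.~\cite{BDGH} comes from $(1-\lambda)\partial_y(K/\sqrt w)=0$, which is empty for static branes. The first variation of the action is invariant under translations and rotations of $\vec x$, so it suffices to vary $A$, $B$ and $E$.

Define
\be
n=B'\,,\qquad H=A'\,,\qquad \sigma=B+3A\,,\qquad \theta=\sigma'=n+3H\,.
\ee
After integration by parts, any potential with at most four spatial derivatives reduces to $\oint dy\,e^\sigma\cG(n,H,n',H')$. Let
\be
\Pi_n=\cG_n-e^{-\sigma}\left(e^\sigma\cG_{n'}\right)'\,,\qquad
\Pi_H=\cG_H-e^{-\sigma}\left(e^\sigma\cG_{H'}\right)'\,,
\ee
where subscripts on $\cG$ denote partial derivatives. In this section and the next we allow any source with energy density $\rho$ and pressures $p$ and $p_y$. A thin brane has $\rho=-p=\tau_r\delta(y-y_r)$ and $p_y=0$. The variations of $B$, $A$ and $E$ give
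\begin{subequations}
\label{eom}
\begin{align}
\cG-\Pi_n'-\theta\Pi_n&=2\kappa^2\rho\,,\label{eoma}\\
3\cG-\Pi_H'-\theta\Pi_H&=-6\kappa^2p\,,\label{eomb}\\
\cG-n\Pi_n-H\Pi_H-n'\cG_{n'}-H'\cG_{H'}&=-2\kappa^2p_y\,.\label{eomc}
\end{align}
\end{subequations}
For the last one we used $\delta n=-n\,\delta E$ and $\delta(n')=-n'\delta E-(n\,\delta E)'$, and likewise for $H$.

\section{Consistency conditions}
\label{sec4}

Assume that the sources obey the null energy condition, $\rho+p\ge0$ and $\rho+p_y\ge0$. Equations (\ref{eoma}) and (\ref{eomb}) give
\be
\left[e^\sigma(\Pi_H-3\Pi_n)\right]'=6\kappa^2e^\sigma(\rho+p)\,.
\ee
Integration around the circle forces $\rho+p=0$, as it does in Einstein gravity~\cite{Gubser}. The bracket is then constant. It is also odd in $y$, so
\be
\label{Q}
\Pi_H=3\Pi_n\,.
\ee
Subtracting (\ref{eomc}) from (\ref{eoma}) and using (\ref{Q}), we find
\be
\label{local}
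2\kappa^2(\rho+p_y)=-\Pi_n'+n'\cG_{n'}+H'\cG_{H'}\,,
\ee
and hence the sum rule
\be
\label{sum}
2\kappa^2\oint dy\,(\rho+p_y)=\oint dy\left(n'\cG_{n'}+H'\cG_{H'}\right)\,.
\ee
If $\cG$ does not depend on $n'$ and $H'$, the right hand side vanishes. Equations (\ref{eom}) then hold as distributions for metrics with kinks, and the tensions cannot all be positive.

We now apply this to $U_0$. On the metric (\ref{metric}),
\be
R=-6(H'+2H^2)\,,\qquad R^{ab}R_{ab}-\tfrac13R^2=-12H^2(H'+H^2)\,,
\ee
so that, with $\bar\alpha=\alpha+\beta/3$,
\be
\label{G0}
\cG=6H^2+6nH+4\beta nH^3+\bar\alpha R^2-2\Lambda\,.
\ee
Detailed balance means $\bar\alpha=0$. This is exactly the case in which the right hand side of (\ref{sum}) vanishes, whatever the sign of $\beta$.

For $\bar\alpha\neq0$ thin branes are impossible. A kink makes the action infinite, as noted in Ref.~\cite{BDGH}. If instead $H'$ is square integrable, (\ref{eoma}) reads $U_0=2\kappa^2\rho$ with an integrable left hand side, which cannot contain a delta function.

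It remains to exclude smooth branes. Put $\Psi=e^{B-A}(1+2\beta H^2+2\bar\alpha R)$. Equations (\ref{Q}) and (\ref{local}) become
\be
\label{Psi}
\Psi'=4\beta HH'e^{B-A}\,,\qquad \kappa^2(\rho+p_y)=-3e^{A-B}\,\Psi H'\,,
\ee
and therefore $\Psi H'\le0$. If $\beta=0$, then $\Psi$ is constant, and the periodicity of $H$ gives $\Psi H'=0$.

Let $\beta\ne0$, and suppose that $H>0$ on an interval $(y_-,y_+)$ with $H(y_\pm)=0$. There $H'$ takes both signs, so $\Psi$ has a zero $y_*$ inside the interval. Moreover $(\Psi^2)'=8\beta H(\Psi H')e^{B-A}$ does not change sign. Hence $\Psi$ vanishes identically on $[y_-,y_*]$ or on $[y_*,y_+]$. By (\ref{Psi}), $H^2$ is constant on that subinterval, which contradicts $H(y_*)>0=H(y_\pm)$. Since $H$ is odd, we conclude that $H=0$, and again $\rho+p_y=0$.

\medskip\noindent\textbf{Result 1.} \emph{For the potential $U_0$, with any $\alpha$, $\beta$, $\lambda$ and $\Lambda$, every solution (\ref{metric}) on $S^1/Z_2$ whose sources obey the null energy condition has $\rho+p=\rho+p_y=0$. There is no such compactification with positive tension branes, thin or thick.}
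\medskip

The sum rule used in Ref.~\cite{BDGH} fixes the sign of $\sum_r\tau_rw(y_r)^{5/4}$, which does not fix the sign of each tension. For example, take $\bar\alpha=\Lambda=0$ and $\beta<0$. Then $n=H=-|\beta|^{-1/2}$ on $(0,\ell)$ solves (\ref{eom}) with $\kappa^2\tau_0=-\kappa^2\tau_1=2|\beta|^{-1/2}$. The weighted sum is positive, although one tension is negative.

\section{Junction conditions and the exact solution}
\label{sec5}

The sum rule (\ref{sum}) suggests a remedy, namely a positive term $n'^2$ in $\cG$. The model (\ref{U}) has one. From now on the only sources are the two branes. With $u=e^{\sigma/2}$,
\be
\label{Pred}
\cP=-2\theta'-\theta^2-3H^2=-4\frac{u''}{u}-3H^2\,.
\ee
In the variables $u$ and $A$, the functional $W$ has no term linear in $A$. We may therefore set $A=0$. The leaves are then flat, $N=u^2$, and $\alpha$ and $\beta$ do not affect the background. The remaining equations, from the variations of $u$ and $E$, are
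\begin{align}
u''''-2bu''+m^4u&=\sum_rt_r\,u\,\delta(y-y_r)\,,\label{ode}\\
2u'u'''-u''^2-2bu'^2+m^4u^2&=0\,.\label{first}
\end{align}
The left hand side of (\ref{first}) is a first integral of (\ref{ode}). The junction conditions are
\be
\label{junction}
u'(0)=u'(\ell)=0\,,\qquad 2u'''(0^+)=t_0u(0)\,,\qquad 2u'''(\ell^-)=-t_1u(\ell)\,.
\ee
Thus the tension makes the third derivative jump. Smoother junctions of this type are familiar from $f(R)$ gravity~\cite{DSS}.

Assume $-8\gamma\Lambda>1$, that is, $m^2>b$. The characteristic roots of (\ref{ode}) are $\pm\mu\pm i\nu$, where
\be
\mu^2=\tfrac12(m^2+b)\,,\qquad \nu^2=\tfrac12(m^2-b)\,,\qquad \mu>\nu>0\,.
\ee
On $[0,\ell]$ take
\be
\label{u}
u(y)=\nu\cos\nu y\,\sinh\mu(\ell-y)+\mu\sin\nu y\,\cosh\mu(\ell-y)\,,
\ee
and extend it evenly. It solves the bulk equation, and
\be
\label{uprime}
u'=-m^2\sin\nu y\,\sinh\mu(\ell-y)
\ee
vanishes at both branes. Since $u''(0)=-m^2u(0)$, equation (\ref{first}) holds at $y=0$ and hence everywhere. For $\nu\ell<\pi$ the function $u$ decreases monotonically from $u_0$ to $u_1$, where
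\be
u_0\equiv u(0)=\nu\sinh\mu\ell\,,\qquad u_1\equiv u(\ell)=\mu\sin\nu\ell>0\,.
\ee
The lapse therefore never vanishes. Two more derivatives of (\ref{uprime}), inserted in (\ref{junction}), give
\be
\label{tensions}
t_0=4m^2\mu\coth\mu\ell\,,\qquad t_1=-4m^2\nu\cot\nu\ell\,.
\ee

\medskip\noindent\textbf{Result 2.} \emph{Let $\gamma>0$, $-8\gamma\Lambda>1$ and $\pi/2<\nu\ell<\pi$. For any $\alpha$, $\beta$ and $\lambda$, the metric $ds^2=-u^4dt^2+d\vec x^{\,2}+dy^2$ solves the model (\ref{U}) with the tensions $\tau_r=8\gamma t_r/\kappa^2$ given by (\ref{tensions}). Both are positive.}
\medskip

Any $\tau_1>0$ determines $\ell$. The value of $\tau_0$ is then fixed, which is the usual tuning of the four-dimensional cosmological constant. The sum rule (\ref{sum}) reads $\kappa^2(\tau_0+\tau_1)=4\gamma\oint dy\,n'^2$. The difference $t_0-t_1$ decreases with $\ell$, and it is positive on an interval that contains $\pi/2<\nu\ell\le3\pi/4$.

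\subsection*{A Poincar\'e invariant solution}

The same function realizes the warped ansatz of Ref.~\cite{BDGH} in a neighboring model. Take
\be
\label{Uprime}
U=\mathcal R+\gamma\mathcal R^2-2\Lambda+\beta\left(R^{ab}R_{ab}-\tfrac13R^2\right)\,,\qquad \mathcal R\equiv R-\frac{2D^2N}{N}\,.
\ee
This is the detailed balance model of that paper, plus $\gamma\mathcal R^2-2\Lambda$. With $w=e^{\sigma/2}$,
\be
\mathcal R=-4\frac{w''}{w}-\frac{w'^2}{w^2}-\frac34(n-H)^2\,,\qquad nH^3=\left(\frac{w'}{2w}\right)^4+O\!\left((n-H)^2\right)\,.
\ee
There is no term linear in $n-H$, so we may set $A=B$, and $w$ is the usual warp factor. Using $3\oint w''w'^2/w=\oint w'^4/w^2$, the bulk potential becomes
\be
\oint dy\left[16\gamma w''^2+3w'^2-2\Lambda w^2+\left(\frac{11\gamma}{3}+\frac\beta4\right)\frac{w'^4}{w^2}\right]\,.
\ee
For $\beta=-44\gamma/3$ we recover (\ref{ode}) and (\ref{first}), now with $b=3/(32\gamma)$. If $m^2>b$, then $w=u$ is an exact Poincar\'e invariant compactification with the positive tensions (\ref{tensions}). The ratio $w(0)/w(\ell)$ is exponentially large when $\mu\gg\nu$. Related periodic solutions of covariant curvature-squared gravity were found in Ref.~\cite{CH}. We make no claim about the stability of this second solution, and return to that of Result 2.

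\section{Linear stability}
\label{sec6}

Consider perturbations that are square integrable along the branes, and decompose them into plane waves of momentum $k\ne0$. For each wave we choose $x=x^1$ along the momentum. The indices $\ha,\hb$ run over $x,y$, and $I,J$ run over $2,3$. Components with one $y$ index are odd in $y$, and the others are even. We write $\Delta=\partial_y^2-k^2$, $|\nabla f|^2=|f'|^2+k^2|f|^2$ and $\|f\|^2=\oint dy\,|f|^2$. A bar denotes the average over $y$, and $\tilde f=f-\bar f$. The letters $c$ and $C$ stand for positive constants independent of $k$.

Set $q_{ab}=\delta_{ab}+h_{ab}$. We use the spatial diffeomorphisms to impose
\be
\label{gauge}
h_{\ha\hb}=2\phi\,\delta_{\ha\hb}\,,\qquad \partial^\ha h_{\ha I}=0\,.
\ee
On a Fourier mode in $y$ with wave number $j\pi/\ell$, the equations for the gauge parameters are invertible, because $k^2+(j\pi/\ell)^2\ne0$. The gauge is thus attainable and complete, and may be imposed in the action. The radion is $\bar\phi$.

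Let $F_I=\partial_xh_{yI}-\partial_yh_{xI}$, and let $v$ be the perturbation of $\psi\,(\det q_{IJ})^{1/4}$. The appendix shows that the quadratic Lagrangian is $(T+16\gamma W^{(2)})/2\kappa^2$, with
\begin{align}
T&=\oint\frac{dy}{u^2}\left(e_{ab}e_{ab}-\lambda e^2\right)\,,\qquad e_{ab}=\tfrac12\dot h_{ab}-\partial_{(a}N_{b)}\,,\qquad e=e_{aa}\,,\label{T}\\
W^{(2)}&=\cB_k(v,\phi)-\frac18\oint dy\,\varpi\left(|\nabla h_{IJ}|^2+2|F_I|^2\right)+\frac{1}{16\gamma}\oint dy\,u^2\left(\alpha R^2+\beta R_{ab}R_{ab}\right)\,.\label{W2}
\end{align}
Here $\varpi=u(bu-u'')$, the curvatures are linearized, and $\cB_k$ is the quadratic form (\ref{Bk}), which does not contain $\alpha$ or $\beta$.

The shift appears only in $T$, and $v$ appears only in $\cB_k$. Neither carries a time derivative. Eliminating them leaves the Lagrangian $[T_k(\dot h)-V_k(h)]/2\kappa^2$, where $V_k$ is $-16\gamma$ times the stationary value of $W^{(2)}$ in $v$. We must show that both eliminations are well defined, and that $T_k$ and $V_k$ are positive.

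\subsection*{The kinetic energy}

Let $d(h)$ be the $L^2$ distance from $h_{ab}$ to the tensors of the form $\partial_{(a}\xi_{b)}$. In Fourier space it is the norm of the components with both indices orthogonal to the wave vector. In the gauge (\ref{gauge}) these include $h_{IJ}$, $h_{\ha I}$ and half of the squared norm of $h_{\ha\hb}$. Hence $d(h)^2\ge\|h\|^2/2$.

If $\lambda<1/4$, then $e_{ab}e_{ab}-\lambda e^2\ge\min(1,1-4\lambda)\,e_{ab}e_{ab}$. The shift is the unique minimizer of $T$, so $T_k\ge c\,d(\dot h)^2$. Taking zero shift gives $T_k\le C\|\dot h\|^2$.

If $\lambda>u_0^2/u_1^2$, write $N_a=N_a^\perp+\partial_as$ with $\partial^aN_a^\perp=0$. Then $T$ is strictly convex in $N_a^\perp$, which does not enter the trace $e$. It is strictly concave in $s$, because $\|\partial_a\partial_bs\|=\|\Delta s\|$ gives
\be
\label{concave}
\oint\frac{dy}{u^2}\left(|\partial_a\partial_bs|^2-\lambda|\Delta s|^2\right)\le\left(\frac1{u_1^2}-\frac\lambda{u_0^2}\right)\|\Delta s\|^2\,.
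\ee
The stationary point is therefore unique, and $T_k=\min_{N^\perp}\max_sT$. For any $N^\perp_a$ we can choose $s$ so that $e=0$, which gives $T_k\ge d(\dot h)^2/(4u_0^2)$. Taking $N^\perp_a=0$ and using (\ref{concave}) gives an upper bound. In both ranges of $\lambda$, then,
\be
\label{Tbound}
c\,\|\dot h\|^2\le T_k\le C\|\dot h\|^2\,.
\ee

\subsection*{The lapse}

The part of $\cB_k$ quadratic in $v$ is
\begin{align}
\cA_k(v)&=\cA_0(v)+\oint dy\left[2k^2v'^2+(k^4+2bk^2)v^2\right]\,,\label{Ak}\\
\cA_0(v)&=\oint dy\left(v''^2+2bv'^2+m^4v^2\right)-\sum_rt_rv(y_r)^2\,.\label{A0}
\end{align}
We write $\cA_0(f,g)$ for the associated bilinear form. Equation (\ref{ode}) says that $\cA_0(u,f)=0$ for all $f$. The mirror image $u^*(y)=u(\ell-y)$ solves (\ref{ode}) with $t_0$ and $t_1$ exchanged, so
\be
\label{mirror}
\cA_0(u^*,f)=(t_0-t_1)\left[u_0f(\ell)-u_1f(0)\right]\,.
\ee
Since $u_0>u_1>0$, any even $v$ can be written as $v=z_1u+z_2u^*+f$ with $f(0)=f(\ell)=0$. Then
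\be
\label{split}
\cA_0(v)=z_2^2(t_0-t_1)(u_0^2-u_1^2)+\oint dy\left(f''^2+2bf'^2+m^4f^2\right)\,.
\ee
If $t_0>t_1$, it follows that $\cA_0\ge0$ and that $\cA_k>0$ for every $k\neq0$. The lapse equation then has a unique solution, which minimizes $\cB_k$. Any trial function for $v$ thus gives a lower bound on $V_k$.

\subsection*{The radion}

At $k=0$, a constant $\phi$ changes the proper length to $L=\ell e^\phi$. Let $\cA^L_0$ be the form (\ref{A0}) for the length $L$, with the tensions held at their values $t_r(\ell)$. By (\ref{W2D}), $\cB_0$ is the quadratic part of $e^\phi\cA_0^L$, after the rescaling of $y$.

Let $u_L$ and $t_r(L)$ be given by (\ref{u}) and (\ref{tensions}) with $\ell$ replaced by $L$. Evaluating the fields at $y_r=0,L$, we have
\be
\label{family}
\cA_0^L(u_L,f)=\sum_r\left[t_r(L)-t_r(\ell)\right]u_L(y_r)f(y_r)\,.
\ee
In particular,
\begin{align}
\cA_0^L(u_L)&=4m^2\mu\nu\left[\mu\frac{\sin\nu L}{\sin\nu\ell}\sin\nu(L-\ell)-\nu\frac{\sinh\mu L}{\sinh\mu\ell}\sinh\mu(L-\ell)\right]\nonumber\\
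&=-\mu^2\nu^2(t_0+t_1)(L-\ell)^2+O\!\left((L-\ell)^3\right)\,.
\end{align}
Let $\chi_0(y)=\partial_\phi u_{\ell e^\phi}(e^\phi y)|_{\phi=0}$ be the tangent to this family. We also have $t_0'(\ell)=-4m^2\mu^2\nu^2/u_0^2$ and $t_1'(\ell)=4m^2\mu^2\nu^2/u_1^2$. Since the first variation of $W$ vanishes on the background, these formulas give
\be
\cB_0(\chi_0+f,1)=-\mu^2\nu^2\ell^2(t_0+t_1)+8m^2\mu^2\nu^2\ell\left[\frac{f(\ell)}{u_1}-\frac{f(0)}{u_0}\right]+\cA_0(f)\,.
\ee
By (\ref{mirror}), for $t_0\ne t_1$ this is stationary at
\be
\chi=\chi_0-\frac{4m^2\mu^2\nu^2\ell}{(t_0-t_1)u_0u_1}\,u^*\,.
\ee
Equations (\ref{tensions}) imply $\mu^2\nu^2(u_1^{-2}-u_0^{-2})=m^2-(t_0^2-t_1^2)/16m^4$. The stationary value is therefore
\be
\label{radion}
\cB_0(\chi,1)=-\frac{16\,m^6\mu^2\nu^2\ell^2}{t_0-t_1}\equiv-c_0\,.
\ee
For $t_0>t_1$ the radion has a restoring force. The lapse does the work usually assigned to a Goldberger--Wise scalar~\cite{GW}.

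If $t_0<t_1$, the radion is a tachyon. To see this, take $\phi=1$ and small $k$. By (\ref{split}) the kernel of $\cA_0$ is spanned by $u$. By (\ref{Ak}) its eigenvalue moves by a nonzero multiple of $k^2$, so $\cA_k^{-1}=O(k^{-2})$. At $v=\chi$ the source in the equation for $v$ is $O(k^2)$. The stationary value of $\cB_k$ is thus $-c_0+O(k^2)$. The curvature terms are $O(k^4)$, and $V_k\to16\gamma c_0<0$ for every $\alpha$ and $\beta$.

\subsection*{All momenta}

Now let $t_0>t_1$, $\alpha\le0$ and $\beta<0$. We bound the three terms of (\ref{W2}) in turn.

For the first term, take the trial function $v=\bar\phi\chi$ and put $Z=\|\Delta\phi\|$. Since $Z^2=2\ell k^4\bar\phi^2+\|\Delta\tilde\phi\|^2$, the Poincar\'e and Sobolev inequalities give
\be
k^2|\bar\phi|+\|\tilde\phi\|+\sup|\tilde\phi|\le CZ\,.
\ee
The form (\ref{Bk}) has bounded coefficients. Apart from $|\nabla v|^2$, each of its terms is a product of two factors taken from $v$, $\Delta v$, $\phi$, $\Delta\phi$ and the values of $v$ and $\phi$ on the branes. Each factor equals its value at $k=0$, $\tilde\phi=0$, which is $O(|\bar\phi|)$, plus a remainder of norm at most $CZ$. In the remaining term, $k^2\|v\|^2\le C|\bar\phi|Z$. Hence
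\be
\label{est1}
\min_v\cB_k\le-c_0\bar\phi^2+C\left(|\bar\phi|Z+Z^2\right)\le-\frac{c_0}2\bar\phi^2+C_1\|\Delta\phi\|^2\,.
\ee

In the second term, the weight $\varpi$ changes sign. It is bounded, however, and its average $\bar\varpi=\overline{u'^2+bu^2}$ is positive. For each component $f$ of $h_{IJ}$,
\be
\oint dy\,\varpi|\nabla f|^2\ge2\ell\bar\varpi k^2|\bar f|^2-Ck^2|\bar f|\,\|\tilde f\|-C\|\nabla\tilde f\|^2\ge\ell\bar\varpi k^2|\bar f|^2-C\|\Delta f\|^2\,,
\ee
where we used $k\|\tilde f\|\le\|\nabla\tilde f\|\le(\ell/\pi)\|\Delta f\|$. Since $F_I$ is odd, we also have $\|F_I\|\le(\ell/\pi)\|\nabla F_I\|$. The second term of (\ref{W2}) is therefore at most
\be
\label{est2}
-\frac{\ell\bar\varpi}{8}k^2|\bar h_{IJ}|^2+C_2\left(\|\Delta h_{IJ}\|^2+\|\nabla F_I\|^2\right)\,.
\ee

By (\ref{Ricbound}) and $u\ge u_1$, the third term is at most
\be
\label{est3}
-\frac{|\beta|u_1^2}{16\gamma}\left(\|\Delta\phi\|^2+\tfrac14\|\Delta h_{IJ}\|^2+\tfrac12\|\nabla F_I\|^2\right)\,.
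\ee

The constants $C_1$ and $C_2$ depend only on $\gamma$, $\Lambda$ and $\ell$. Define
\be
\beta_*=\frac{32\gamma}{u_1^2}\max(C_1,4C_2)\,.
\ee
For $\beta\le-\beta_*$, half of (\ref{est3}) absorbs the positive terms of (\ref{est1}) and (\ref{est2}). We obtain
\be
\label{Vbound}
V_k\ge c\left(\bar\phi^2+k^2|\bar h_{IJ}|^2+\|\Delta\phi\|^2+\|\Delta h_{IJ}\|^2+\|\nabla F_I\|^2\right)\,.
\ee

In the gauge (\ref{gauge}), $\|\nabla F_I\|=\|\Delta h_{\ha I}\|$ and $h_{\ha I}$ has no mode constant in $y$. Thus (\ref{Vbound}) gives $V_k\ge ck^2\|h\|^2$ for all $h$, and $V_k\ge c\|h\|^2$ on the subspace $\bar h_{IJ}=0$, which has codimension three. On the three-dimensional space of $y$ independent $h_{IJ}$, equation (\ref{W2}) gives $V_k\le C(k^2+k^4)\|h\|^2$.

At fixed $k$, the form $V_k$ is equivalent to the squared Sobolev $H^2$ norm, so the spectrum of $V_k$ relative to $T_k$ is discrete. The min-max principle and (\ref{Tbound}) now yield our main result.

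\medskip\noindent\textbf{Result 3.} \emph{Take the solution of Result 2 with $\tau_0>\tau_1$. There is a finite $\beta_*>0$, depending only on $\gamma$, $\Lambda$ and $\ell$, with the following property. If}
\be
\alpha\le0\,,\qquad\beta\le-\beta_*\,,\qquad\text{\emph{and}}\qquad\lambda<\frac14\quad\text{\emph{or}}\quad\lambda>\frac{N(0)}{N(\ell)}\,,
\ee
\emph{then the conserved energy $T_k+V_k$ is positive definite for every $k\ne0$, and all frequencies obey $\omega^2\ge ck^2$. Exactly three branches are gapless, with $\omega^2\le Ck^2$ at small $k$. All the others, including the radion, obey $\omega^2\ge c$. If instead $\tau_0<\tau_1$, the radion has negative potential energy at small $k$ for every $\alpha$ and $\beta$.}

\section{Effective Lagrangian on the brane}
\label{sec7}

To identify the gapless modes, we expand in derivatives along the brane. Take $q_{ij}=q_{ij}(t,\vec x)$, $q_{yy}=1$, $N^i=N^i(t,\vec x)$ and $N=u^2\mathcal N(t,\vec x)$. The gapped fields are sourced at second order in derivatives, so they first contribute at fourth order. On this ansatz $\cD=-\partial_y^2+\cD^{(3)}$, where $\cD^{(3)}$ is built from $q_{ij}$. To second order,
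\be
16\gamma W=Z_R\int d^3x\sqrt{q^{(3)}}\,\mathcal N\left(R^{(3)}+|D\ln\mathcal N|^2\right)\,,\qquad Z_R=\oint dy\left(u^2+8\gamma u'^2\right)\,.
\ee

The shift $N^y$ contributes at this same order. Let $K_{ij}$ now be built from $q_{ij}$, $N^i$ and $\mathcal N$. The kinetic term is proportional to $\oint dy\,u^{-2}[K^{ij}K_{ij}+X^2-\lambda(K+X)^2]$, where $X=-\partial_yN^y/\mathcal N$ has zero average. It is stationary at $X=\lambda K(1-u^2/\overline{u^2})/(1-\lambda)$. Substituting, we find
\be
\label{Leff}
\mathcal L_{\rm eff}=\frac{\mathcal N\sqrt{q^{(3)}}}{2\kappa^2}\left[Z_K\left(K^{ij}K_{ij}-\lambda_4K^2\right)+Z_R\left(R^{(3)}+|D\ln\mathcal N|^2\right)\right]\,,
\ee
where
\be
Z_K=\oint\frac{dy}{u^2}\,,\qquad\lambda_4=\frac{\lambda(1-\lambda\varrho)}{1-\lambda}\,,\qquad\varrho=\left(\overline{u^2}\;\overline{u^{-2}}\right)^{-1}\,.
\ee
This is the four-dimensional theory of Ref.~\cite{BPS}, with no cosmological constant. The three gapless branches are the two graviton polarizations, with $c_T^2=Z_R/Z_K$, and the Ho\v rava scalar, with $c_S^2=c_T^2(\lambda_4-1)/(3\lambda_4-1)$.

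\section{Summary and conclusions}
\label{sec8}

We have shown that terms quadratic in the spatial curvature do not evade the braneworld sum rules for static flat branes. In particular, detailed balance removes the only term that could make the right hand side of (\ref{sum}) positive. With lapse gradients, the model (\ref{U}) has the exact vacuum (\ref{u}), in which both tensions are positive and the bulk contains only a cosmological constant. Result 3 proves its linear stability at all momenta. A single inequality, $\tau_0>\tau_1$, makes the lapse operator positive and the radion massive. The new terms mimic the exotic source that Einstein gravity would require, but they contain no time derivatives and leave the kinetic energy positive.

The result has several limitations. It is classical and linear. The threshold $\beta_*$ is finite, but we have not computed its optimal value, and the range $1/4\le\lambda\le N(0)/N(\ell)$ is not covered. The lapse gradient couplings in (\ref{U}) were chosen to make the leaves flat, and we have not proved that the stable solution survives a generic change in them. Further terms of cubic or higher order in the spatial curvature can be added freely, since they affect neither the background nor the quadratic action.

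Finally, the coefficient of $|D\ln\mathcal N|^2$ in (\ref{Leff}) is of order one, far above the observational bounds~\cite{GSS}. The model therefore settles a question of consistency and is not a realistic scenario. Whether a Poincar\'e invariant solution such as that of (\ref{Uprime}) can be stable remains open.

\appendix

\section{Evaluation of the quadratic action}

The background has $K_{ab}=0$, so the kinetic term is already quadratic and equals (\ref{T}). The background is also a critical point of $W$, so we may compute the second variation in any convenient variables. For fields that depend only on $x$ and $y$, write
\be
q=g_{\ha\hb}dx^\ha dx^\hb+M_{IJ}(dx^I+Y^I_\ha dx^\ha)(dx^J+Y^J_\hb dx^\hb)\,,\qquad e^{2\Omega}=\det M\,.
\ee
The standard Kaluza--Klein reduction (see, e.g., Ref.~\cite{MS}) gives
\begin{align}
R&=R_g-2\nabla^2\Omega-|\nabla\Omega|^2-\tfrac14\mathcal Y\,,\\
\mathcal Y&={\rm tr}\left(M^{-1}\nabla_\ha M\,M^{-1}\nabla^\ha M\right)+M_{IJ}F^I_{\ha\hb}F^{J\,\ha\hb}\,,
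\end{align}
where $F^I=dY^I$ and $\nabla$ is the connection of $g$. Put $\psi=e^{-\Omega/2}\hat\psi$. Since $D^2=\nabla^2+\nabla\Omega\cdot\nabla$ on functions, the derivatives of $\Omega$ cancel:
\be
\label{Dred}
\cD\psi=e^{-\Omega/2}\left(-\nabla^2+\tfrac14R_g-\tfrac1{16}\mathcal Y\right)\hat\psi\,.
\ee
The bulk and brane volume elements are $e^\Omega\sqrt g$ and $e^\Omega\sqrt{g_{xx}}$, so $\Omega$ cancels there as well.

To lowest order, $\mathcal Y=|\nabla h_{IJ}|^2+2|F_I|^2$, which is already quadratic. Inserted in (\ref{W}), it contributes $-\frac18\int\mathcal Y\,u(bu-u'')$. This is the second term of (\ref{W2}). The terms with $\alpha$ and $\beta$ are also already quadratic, because the leaves of the background are flat.

For $g_{\ha\hb}=e^{2\phi}\delta_{\ha\hb}$ we have $R_g=-2e^{-2\phi}\Delta\phi$. What remains of $W$ is the integral along the branes of
\be
\label{W2D}
\oint dy\left[e^{-2\phi}\left(\Delta\hat\psi+\tfrac12\hat\psi\Delta\phi\right)^2+2b|\nabla\hat\psi|^2-b\hat\psi^2\Delta\phi+m^4e^{2\phi}\hat\psi^2\right]-\sum_rt_r\,e^\phi\hat\psi^2\Big|_{y_r}\,,
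\ee
where the derivatives are now flat. Put $\hat\psi=u+v$. The terms linear in $v$ and $\phi$ vanish by (\ref{ode}) and (\ref{first}). The quadratic terms are
\begin{align}
\cB_k(v,\phi)=\oint dy\,\Big[&\left(\Delta v+\tfrac12u\Delta\phi\right)^2-4u''\phi\left(\Delta v+\tfrac12u\Delta\phi\right)+(u''-2bu)\,v\Delta\phi\nonumber\\
&+2b|\nabla v|^2+m^4\left(v^2+4uv\phi\right)+2\left(u''^2+m^4u^2\right)\phi^2\Big]\nonumber\\
&-\sum_rt_r\left(v^2+2uv\phi+\tfrac12u^2\phi^2\right)\Big|_{y_r}\,.
\label{Bk}
\end{align}
The coefficients are real, so $v$ and $\phi$ may be taken real.

Finally, the linearized Ricci tensor is
\be
R_{\ha\hb}=-\delta_{\ha\hb}\Delta\phi-\tfrac12\partial_\ha\partial_\hb h_{II}\,,\qquad R_{IJ}=-\tfrac12\Delta h_{IJ}\,,\qquad R_{\ha I}=\tfrac12\epsilon_{\ha\hb}\partial^\hb F_I\,.
\ee
Integration by parts gives
\be
\label{Ricbound}
\|R_{ab}\|^2=\|\Delta\phi\|^2+\left\|\Delta\phi+\tfrac12\Delta h_{II}\right\|^2+\tfrac14\|\Delta h_{IJ}\|^2+\tfrac12\|\nabla F_I\|^2\,.
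\ee
Dropping the second term leads to (\ref{est3}).

\end{document}
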